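\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\OG}{\mathcal{O}_G}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ns}[1]{{}^{*}#1}
\newcommand{\io}{\ensuremath{(\infty,1)}}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fix}{Fix}
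\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dia}{Dia}
\DeclareMathOperator*{\colim}{colim}

\title{Univalence for finitely presented diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be an \io-category that models homotopy type theory with natural numbers and enough univalent universes.
We show that the diagrams in $\E$ on any finitely presented \io-category, external or internal, form such a model again, with no shift of universe levels.
The shape need not be inverse or EI, and $\E$ need not have infinite limits.
All countable shapes are allowed exactly when the natural numbers of $\E$ are standard.
We determine which shapes are allowed over every $\E$, among those with finitely dominated mapping spaces, and which arbitrary shapes are allowed over every ultrapower of a model with standard natural numbers.
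\end{abstract}

\maketitle

\section{Introduction}

Homotopy type theory~\cite{hott} can be interpreted in many \io-categories, and a basic way to obtain new interpretations is to pass from a model to a category of diagrams in it.
In ordinary topos theory this causes no trouble: the diagrams in an elementary topos on a finite category, or on an internal one, form an elementary topos~\cite{elephant}.
A homotopy coherent diagram can involve infinitely many coherences, and it is much less clear when dependent products and univalent universes survive.

Building on~\cite{inverse}, Shulman proved two theorems about this in~\cite{ei}.
The absolute one says that diagrams of spaces on an inverse EI \io-category model univalence.
The relative one, from which it is deduced, starts from an \emph{arbitrary} model and treats diagrams on a fibrant internal inverse category.
It assumes the existence of certain limits, which is automatic when only finitely many objects lie below each object.

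The absolute theorem has since been extended to all Grothendieck $\infty$-toposes~\cite{alltoposes}, and these are closed under forming internal diagrams (see~\cite[Corollary 3.45]{stenzel}).
It is also now known that every elementary $\infty$-topos is presented by a strict model~\cite{yoneda,maruyama,petrowitsch}.
But these results do not say which diagram categories over a general model \emph{are} elementary $\infty$-toposes, and the extensions of the relative theorem that we know of stay close to the inverse case.
Kapulkin and Lumsdaine~\cite{kl} construct dependent products of homotopical inverse diagrams when every arrow is marked.
Kapulkin and Li~\cite{kli} give a sufficient condition for homotopical diagrams to be closed under the dependent products of inverse diagrams.
Cherradi~\cite{geninv} obtains dependent products for strictly commuting diagrams on generalized inverse categories satisfying a finiteness condition.
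See also~\cite{ks} for definitions of coherent diagrams inside type theory.

In this paper we remove the conditions ``inverse'' and ``EI'' from the relative theorem, and we determine how far it can be extended.
By a \textbf{base} we mean a locally cartesian closed \io-category with natural numbers and enough univalent universes.
We show that the diagrams in a base $\E$ (with values in some universe) form a base, having a universe for each universe of $\E$ that contains the data of the shape, in the following cases.
\begin{enumerate}[label=(\alph*)]
\item The shape is any finite \io-category.
More generally, it is presented by finitely many cells parametrized by objects of $\E$, or is so locally (Theorem~\ref{thm:main}).
\item Each coslice of the shape is finitely dominated (Theorem~\ref{thm:coslice}).
\item The shape is any internal category, or has any countable presentation, and the natural numbers object of $\E$ is a countable coproduct of points (Corollary~\ref{cor:main}).
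\end{enumerate}
Neither (a) nor (b) assumes any infinite limits or colimits.
Case (a) is the principal one.
It allows noninvertible endomorphisms subject to any finite system of relations and higher relations, so that the coslices and mapping spaces of the shape can be infinite.

One would like the theorem to hold for all internal categories over all bases, as it does for ordinary toposes.
This is false, and we prove three converses which locate the boundary.
\begin{enumerate}[label=(\alph*),resume]
\item The hypothesis in (c) is necessary for all countable shapes to be allowed (Theorem~\ref{thm:standard}).
\item If $K$ has finitely dominated mapping spaces, then $K$ is allowed over every base if and only if (b) holds.
Otherwise even exponentials can fail to exist (Theorem~\ref{thm:proper}).
\item An arbitrary $K$ is allowed over every ultrapower of a base with standard natural numbers if and only if it satisfies a finiteness condition that we call \textbf{tameness} (Theorem~\ref{thm:tame}).
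\end{enumerate}
In particular, tameness is necessary for $K$ to be allowed over every base.
We do not know whether it is sufficient when the mapping spaces are not finitely dominated.
Note also that, unlike~\cite{ei}, we assume natural numbers and enough universes, and our strict models come from a general strictification rather than from Reedy fibrant diagrams in a given strict model.

The idea behind (a) is to regard the diagrams as inverse diagrams in which certain squares are pullbacks.
These are usually not closed under dependent products.
We show that they are \emph{coreflective}, by running the dual of Kelly's iteration~\cite{kelly} along the natural numbers of $\E$, as is done for coinductive types in~\cite{acs}.
Products and universes then descend as in the Lawvere--Tierney theorem on coalgebras~\cite[A4.2]{elephant}.
The idea behind (e) and (f) is that a sufficiently saturated ultrapower has a cofiltered limit of standard spaces only when the diagram is pro-constant.

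After preliminaries in \S\ref{sec:prelim}, we prove the positive results in \S\S\ref{sec:levelwise}--\ref{sec:presented} and the converses (f) and (e) in \S\S\ref{sec:ultra}--\ref{sec:proper}.
Strict models appear only in \S\ref{sec:ttfc}.
In \S\ref{sec:examples} we prove (d) and discuss examples, ending with equivariant homotopy theory.

\section{Preliminaries}\label{sec:prelim}

Categorical terms have their \io-categorical meaning~\cite{htt} unless we say ``ordinary''.
We write $\Spc$ for spaces, $k/K$ for a coslice, $K^\simeq$ for the core and $K^\natural$ for the idempotent completion.
We assume that there are arbitrarily large inaccessible cardinals.

\subsection{Universes}

Let $\E$ be a small, finitely complete, locally cartesian closed category with a \textbf{natural numbers object} $(\N,0,s)$, that is, an initial object among those equipped with a point and an endomorphism.
For a class $S$ of maps, let $S/A$ be the full subcategory of $\E/A$ on the members of $S$.
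We call these members \textbf{$S$-small}.

\begin{defn}
A \textbf{universe} is a pullback-stable class $S$ such that
\begin{enumerate}
\item the presheaf $A\mapsto (S/A)^\simeq$ is represented by an object $U_S$, its \textbf{classifier};
\item $S$ contains the equivalences and $\N\to1$, and is closed under composition, diagonals, and dependent products along its members.
\end{enumerate}
We write $S<S'$ if $S\subseteq S'$ and $U_S$ is $S'$-small.
We call $\E$ a \textbf{base} if every finite set of maps lies in a universe.
\end{defn}

Condition (i) says that $S$ consists of the pullbacks of a univalent map.
So a base is an elementary $\infty$-topos in the sense of~\cite{ap,maruyama} that has a natural numbers object.
Any model of the type theory of~\cite{hott} presents one~\cite{ap}.

From now on $\E$ is a base.
Its slices are bases.
Each $S/A$ is closed under finite limits and exponentials, and any map between objects of $S/A$ lies in $S$.

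Moreover, the equalizer $\emptyset$ of $0$ and $s0$ is an initial object.
Indeed, recursion into a universe gives, for any $X\in\E/\emptyset$, a family over $\N$ with fibers $1$ and $X$ at $0$ and $s0$.
Since these two points are equal in $\E/\emptyset$, the object $X$ has a section.
This applies equally to its iterated path objects, so its space of sections is contractible.

\subsection{Internal towers}

For an endomorphism $f$, let $\Fix(f)$ be the equalizer of $f$ and the identity.
Given $a:X\to Y$ and $b:Y\to X$, we have
\begin{equation}\label{eq:roll}
\Fix(ba)\simeq\Fix(ab),
\end{equation}
since both are the limit of the diagram $X\rightleftarrows Y$ on the graph with two vertices and two edges.

An \textbf{internal tower} is an object $X$ over $\N$ with a map $\tau:s^*X\to X$ over $\N$.
Its \textbf{limit} $\lim X$ is $\Fix$ of the composite
\[\Pi_\N X\longrightarrow \Pi_\N s^*X\xrightarrow{\ \Pi_\N\tau\ }\Pi_\N X,\]
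whose first map is restriction along $s$.
The next two lemmas are categorical forms of arguments in~\cite{acs} and~\cite{idempotents} respectively.

\begin{lem}\label{lem:tower}
If $\tau$ is an equivalence, then so is the projection $\lim X\to 0^*X$.
\end{lem}
\begin{proof}
By passing to slices, it suffices to consider global points.
The inverse of $\tau$ is an endomorphism of $X$ lying over $s$.
Together with a point $x_0$ of $0^*X$, it makes $X\to\N$ a map of pointed objects with an endomorphism.
The fiber over $x_0$ is the space of sections of this map that preserve the structure, which is contractible since $\N$ is initial.
\end{proof}

\begin{lem}\label{lem:retract}
A presheaf on $\E/A$ that is a retract of an object of $S/A$ is represented by an object of $S/A$.
In particular, $S/A$ is idempotent complete.
\end{lem}
\begin{proof}
We may take $A=1$.
Let $F$ be a retract of $X$, and $e:X\to X$ the resulting idempotent.
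For any presheaf $G$, let $\Theta G$ be $\Fix$ of the shift on $G^\N$.
Evaluation at $0$ is a natural map $\Theta G\to G$.
It is an equivalence for $X$ by Lemma~\ref{lem:tower}, hence also for $F$.
By~\eqref{eq:roll}, $\Theta F$ is $\Fix$ of the endomorphism $x\mapsto e\circ x\circ s$ of $X^\N$, which is representable and $S$-small.
\end{proof}

\subsection{Admissible shapes}

A category is \textbf{finite} if it is generated by a simplicial set with finitely many nondegenerate simplices.
We say $L$ is \textbf{dominated} by $J$ if $L^\natural$ is a retract of $J^\natural$, and \textbf{finitely dominated} if $J$ can be chosen finite.
For a space this has its usual meaning, which is equivalent to compactness.

For an infinite cardinal $\mu$, call $S$ \textbf{$\mu$-complete} if the coproduct $M$ of $\mu$ copies of $1$ exists in $\E$ and is $S$-small.
Then $S/A$ is closed under products of at most $\mu$ objects.
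For such a family is classified by a map $A\times M\to U_S$, and its product is the dependent product along $A\times M\to A$.
We say $\N$ is \textbf{standard} if the numerals $1\to\N$ exhibit it as a countable coproduct.
In that case every universe is $\aleph_0$-complete.

\begin{defn}
A category $L$ is \textbf{admissible} for $S$ if it is finitely dominated, or if $S$ is $\mu$-complete and $L$ is dominated by a category generated by at most $\mu$ simplices.
\end{defn}

The next lemma is in the spirit of the closure properties of internal categories in~\cite{stenzel}.

\begin{lem}\label{lem:rep}
Let $L$ be admissible for $S$.
\begin{enumerate}
\item For $X,Y:L\to S/A$, the presheaf on $\E/A$ given by
\[\Hom_L(X,Y)(A')=\Map_{\Fun(L,\E/A')}(X\times_AA',\,Y\times_AA')\]
is represented by an object of $S/A$.
\item The presheaf $\Dia_L(A)=\Fun(L,S/A)^\simeq$ on $\E$ is representable, by an object that is $S'$-small whenever $S<S'$.
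\end{enumerate}
\end{lem}
\begin{proof}
For $L=[0]$ we obtain $Y^X$ and $U_S$.
For $L=[1]$ we obtain $Y_0^{X_0}\times_{Y_1^{X_0}}Y_1^{X_1}$ and the exponential of the two universal families over $U_S\times U_S$.
Both constructions send colimits in $L$ to limits.
Since $[n]$ is an iterated pushout of copies of $[1]$, induction on skeleta proves the lemma for finite simplicial sets.
When $S$ is $\mu$-complete, it also proves it for simplicial sets with at most $\mu$ simplices, using products of size $\mu$ and the limit of the skeletal tower.
By Lemma~\ref{lem:retract}, neither presheaf changes under $L\mapsto L^\natural$, and the conclusions pass to retracts.
\end{proof}

\section{Levelwise universes}\label{sec:levelwise}

A diagram in $\E$ is \textbf{bounded} if all its values are small for a single universe.
For a small category $K$, we write $\E^K$ for the category of bounded diagrams $K\to\E$.
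If $K$ is finitely dominated, this is all of $\Fun(K,\E)$.
A map of diagrams is called \textbf{$S$-small} if each of its components is.

\begin{defn}\label{defn:inherit}
A category $\D$ of diagrams in $\E$ \textbf{inherits the structure of $\E$ above $S_0$} if
\begin{enumerate}
\item $\D$ is a base, whose finite limits and natural numbers are computed levelwise;
\item for each universe $S\supseteq S_0$, the $S$-small maps form a universe $S_\D$ of $\D$;
\item $S<S'$ implies $S_\D<S'_\D$.
\end{enumerate}
We omit ``above $S_0$'' if this holds for all universes.
\end{defn}

\begin{thm}\label{thm:coslice}
If each coslice of $K$ is admissible for $S_0$, then $\E^K$ inherits the structure of $\E$ above $S_0$.
\end{thm}
\begin{proof}
Finite limits are levelwise, and the constant diagram $\N$ is a natural numbers object.
By the Yoneda embedding, $\E^K$ is a full subcategory of the $\infty$-topos $\PSh(K\op\times\E)$, closed under finite limits.
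The slice of this $\infty$-topos over the representable $(k,A)$ is $\Fun(k/K,\PSh(\E/A))$.

Let $f:X\to Y$ and $Z\to X$ be $S$-small maps in $\E^K$, where $S\supseteq S_0$, and form $\Pi_fZ$ in the $\infty$-topos.
Put $A=Y(k)$.
Pulling back along the tautological map $(k,A)\to Y$ gives a map $Z'\to X'$ of diagrams $k/K\to S/A$.
As a presheaf over $A$, the value $(\Pi_fZ)(k)$ is the fiber of
\[\Hom_{k/K}(X',Z')\to\Hom_{k/K}(X',X')\]
over the identity.
By Lemma~\ref{lem:rep}, it lies in $S/A$.
So $\E^K$ is closed under dependent products, and so are its $S$-small maps.

Next, consider the maps of $\PSh(K\op\times\E)$ whose pullback to each representable $(k,A)$ is a diagram with values in $S/A$.
By descent~\cite[\S6.1.3]{htt}, these are classified by the presheaf
\[V_S(k)(A)=\Fun(k/K,S/A)^\simeq.\]
Over an object of $\E^K$ they are exactly the $S$-small maps.
By Lemma~\ref{lem:rep}, $V_S$ belongs to $\E^K$, and it is $S'$-small whenever $S<S'$.
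The other closure properties of a universe hold levelwise.
Finally, finitely many maps between bounded diagrams are small for a common $S$.
\end{proof}

\section{Presented categories}\label{sec:presented}

\begin{defn}
A \textbf{presentation} over $\E$ consists of a small ordinary category $P$, a set $W$ of its arrows, and a bounded diagram $B:P\to\E$.
An object $X\to B$ of $\E^P/B$ is \textbf{cartesian} if
\[X(a)\to B(a)\times_{B(b)}X(b)\]
is an equivalence for each $w:a\to b$ in $W$.
The cartesian objects form a full subcategory $\Cart(B)$, which we call the \textbf{category of diagrams} on $(P,W,B)$.
\end{defn}

The shape being presented is the $\E$-indexed category whose fiber over $A$ is obtained from the category of elements of $\Map(A,B(-))$ by inverting the arrows over $W$.
There are two basic cases.
If $B=1$, then $\Cart(B)=\E^{P[W^{-1}]}$.
If $B:\Delta\op\to\E$ is an internal category (a Segal object), and $W$ consists of the maps taking a simplex to its first vertex, then $\Cart(B)$ is the usual category of internal diagrams, or left fibrations, on $B$.
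The Segal condition makes these simplicial objects bounded.

Call a full subcategory $Q\subseteq P$ \textbf{closed} if it contains the target of every arrow whose source it contains, and the source of every arrow of $W$ whose target it contains.
A presentation is \textbf{locally finite} if $P$ is an inverse category and each object lies in a closed subcategory with finitely many arrows.
It is \textbf{finite} if moreover $P$ itself has finitely many arrows.
In that case the nerve of $P$ is a finite simplicial set.

For the rest of this section, fix a presentation and a universe $S_0$ containing $B(w)$ for all $w\in W$.
Assume one of the following.
\begin{enumerate}[label=(\Alph*)]
\item The presentation is locally finite.
\item $P$ has at most $\mu$ arrows and $S_0$ is $\mu$-complete.
\end{enumerate}
In either case Theorem~\ref{thm:coslice} applies to $\E^P$.
Let $S$ be a universe containing $S_0$.
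We write $X|_w$ for the restriction of a diagram along $w:[1]\to P$.

\begin{lem}\label{lem:step}
Suppose the presentation is finite or satisfies \textup{(B)}.
For each $S$-small $X\to B$ there is an $S$-small map $\epsilon:TX\to X$ such that
\begin{enumerate}
\item $\Map_B(C,TX)\to\Map_B(C,X)$ is an equivalence for every cartesian $C$;
\item for each $w\in W$, the map $\epsilon|_w$ factors through a cartesian object over $B|_w$.
\end{enumerate}
\end{lem}
\begin{proof}
For $w:a\to b$ in $W$, consider the maps
\[X(a)\xrightarrow{\ u\ }B(a)\times_{B(b)}X(b)\xrightarrow{\ v\ }X(b).\]
Both are $S$-small, the second because it is a pullback of $B(w)$.
Put $M_w(b)=\Pi_vu$ and $M_w(a)=v^*\Pi_vu$.
Then $M_w$ is cartesian over $B|_w$, and the counit of $v^*\dashv\Pi_v$ gives an $S$-small map $M_w\to X|_w$.

Let $C$ be cartesian and let $\phi:C\to X$ be a map over $B$.
Then $v^*C(b)\simeq C(a)$.
A lift of $\phi|_w$ to $M_w$ is therefore a map $C(a)\to X(a)$ over the codomain of $u$, together with an identification of it with $\phi(a)$.
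The space of such lifts is contractible.

Let $w_*$ denote right Kan extension along $w$, and form the pullback
\[TX=X\times_{\prod_w w_*(X|_w)}\prod_{w\in W} w_*M_w .\]
The limits involved are finite, or of size at most $\mu$ in case (B).
They therefore exist and preserve $S$-small maps, so $TX\to X$ is $S$-small.
The fiber over $\phi$ of the map in (i) is the product of the contractible spaces of lifts just considered.
For (ii), transpose the projection $TX\to w_*M_w$.
\end{proof}

\begin{lem}\label{lem:coreflect}
The inclusion of $\Cart(B)$ in $\E^P/B$ has a right adjoint $R$.
If $X\to B$ is $S$-small, then so is $RX\to B$.
\end{lem}
\begin{proof}
Every object is small over $B$ for some $S$, so we fix an $S$-small $X\to B$ and construct its coreflection.
Suppose first that the presentation is finite or satisfies (B).
Then $P$ is admissible.
We identify objects of $\E$ with constant diagrams.

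By Lemma~\ref{lem:rep}, the object $D=\Hom_P(B,V_S)$ exists in $\E$.
Maps $A\to D$ classify $S$-small objects over $B\times A$.
Let $\tilde X\to B\times D$ be the universal one.
Apply Lemma~\ref{lem:step} to it, for the presentation $(P,W,B\times D)$.
The resulting object $T\tilde X$ is classified by a map $\theta:D\to D$.
By recursion there is $x:\N\to D$ such that $x0$ classifies $X$ and $xs\simeq\theta x$.
Put $X_\bullet=x^*\tilde X$, an object over $B\times\N$.
Then $0^*X_\bullet\simeq X$, and we have a map
\[s^*X_\bullet\simeq x^*T\tilde X\xrightarrow{\ x^*\epsilon\ }X_\bullet .\]
This is an internal tower in $\E^P/B$.
Let $RX$ be its limit, so that $RX=\Fix(\sigma)$ for an endomorphism $\sigma$ of $\Pi_\N X_\bullet$.
It is $S$-small over $B$, and it projects to $X$.

We show that $RX$ is cartesian.
Both $\Pi_\N$ and $\Fix$ are computed levelwise, and they preserve cartesian objects.
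By Lemma~\ref{lem:step}(ii), the transition map of $X_\bullet|_w$ factors through a cartesian object $M$ over $B|_w\times\N$.
Hence $\sigma|_w$ factors through $\Pi_\N M$.
By~\eqref{eq:roll}, $RX|_w$ is $\Fix$ of an endomorphism of the cartesian object $\Pi_\N M$, so it is cartesian.

Now let $C$ be cartesian.
By Lemma~\ref{lem:rep}, for any $Z$ over $B\times A$ the maps from $C$ to $Z$ over $B$ form an object $[C,Z]$ of $\E/A$, compatibly with pullback in $A$.
For each $A\to D$, the object $C\times A$ is cartesian over $B\times D$.
So Lemma~\ref{lem:step}(i) says that $[C,T\tilde X]\to[C,\tilde X]$ is an equivalence in $\E/D$.
Thus $[C,X_\bullet]$ is an internal tower in $\E$ whose transition map is an equivalence.
Its limit is $[C,RX]$.
By Lemma~\ref{lem:tower}, $[C,RX]\to[C,X]$ is an equivalence, and taking global points shows that $RX\to X$ is a coreflection.

Finally, suppose the presentation is locally finite.
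Then $P$ is the directed union of its finite closed subcategories $Q$, and each $X|_Q$ has a coreflection.
For $Q'\subseteq Q$, restriction to $Q'$ has a left adjoint, namely extension by $\emptyset$.
Since $Q'$ is closed, both restriction and its left adjoint preserve cartesian objects.
Hence restriction preserves coreflections.
In other words, the categories of cartesian objects over the $X|_Q$ have terminal objects, which are preserved by restriction.
These assemble into a terminal object $RX$ of the limit of those categories, and $RX$ is $S$-small over $B$.
\end{proof}

\begin{thm}\label{thm:main}
Under either \textup{(A)} or \textup{(B)}, the category $\Cart(B)$ inherits the structure of $\E$ above $S_0$.
\end{thm}
\begin{proof}
The cartesian objects are closed under finite limits in $\E^P/B$.
They include $B\times\N$, which is therefore a natural numbers object.

For cartesian $Y$, the pasting law for pullbacks gives $\Cart(B)/Y\simeq\Cart(Y)$.
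The maps $Y(w)$ are pullbacks of the maps $B(w)$, so they lie in $S_0$.
Thus Lemma~\ref{lem:coreflect} applies to $(P,W,Y)$ and gives a coreflector $R_Y$.
For $f:Y'\to Y$ in $\Cart(B)$, the composite $R_Y\Pi_f$ is right adjoint to $f^*:\Cart(Y)\to\Cart(Y')$.
If $f$ is $S$-small, this composite preserves $S$-small objects.
So $\Cart(B)$ is locally cartesian closed, and its $S$-small maps have all the closure properties of a universe.

It remains to classify them.
Let $Y_0=R(B\times V_S)$, and let $Z_0\to Y_0$ be the pullback of the universal $S$-small map.
For cartesian $Y$, the space $\Map_B(Y,Y_0)$ is that of $S$-small maps $Z\to Y$ in $\E^P$.
We must cut this down to the cartesian $Z$.

Consider the counit $\eta:RZ_0\to Z_0$, a map over $Y_0$.
Since $R$ preserves pullbacks, the pullback of $\eta$ along a map $g:Y\to Y_0$ with $Y$ cartesian is the counit for $g^*Z_0$.
So $g^*Z_0$ is cartesian if and only if $g^*\eta$ is an equivalence.
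As $\E^P$ is locally cartesian closed, there is a subobject $Y_1\subseteq Y_0$ through which a map factors exactly when it pulls $\eta$ back to an equivalence.
It is the object of pairs consisting of a left and a right inverse of $\eta$.
Then
\[\Map_B(Y,RY_1)\simeq\Map_B(Y,Y_1)\]
is the space of $S$-small maps into $Y$ in $\Cart(B)$.
Thus $RY_1$ is the required classifier.

Both $Z_0$ and $RZ_0\simeq R_{Y_0}Z_0$ are $S$-small over $Y_0$, hence so is $Y_1$.
If $S<S'$, then $V_S$ is $S'$-small, and therefore $Y_0$, $Y_1$ and $RY_1$ are $S'$-small over $B$.
As before, boundedness gives enough universes.
\end{proof}

\begin{cor}\label{cor:main}
Let $\E$ be a base.
\begin{enumerate}
\item For every finite \io-category $K$, the category $\Fun(K,\E)$ inherits the structure of $\E$.
\item If $\N$ is standard, then the diagrams on any internal category $B$ inherit the structure of $\E$ above any universe containing the source map $B_1\to B_0$.
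\end{enumerate}
\end{cor}
\begin{proof}
Every finite simplicial set is a localization of a finite poset~\cite[Tag 02MC]{kerodon}, so (i) is case (A) with $B=1$.
Part (ii) is case (B) with $P=\Delta\op$, since the first-vertex maps are composites of pullbacks of the source map.
\end{proof}

\begin{rmk}
Some definitions of elementary $\infty$-topos also require finite colimits and a subobject classifier.
Both are inherited in Theorems~\ref{thm:coslice} and~\ref{thm:main}.
Finite colimits are levelwise, and they preserve cartesian objects because they are stable under pullback.
Our two constructions of classifiers apply without change to the class of monomorphisms, if $\E$ classifies it.
\end{rmk}

\section{Ultrapowers}\label{sec:ultra}

The bases that we use to prove converses are ultrapowers, as introduced in this context by Rasekh~\cite{rasekh}.
For a quasicategory $Z$, let $\ns Z$ be its degreewise ultrapower, and $c:Z\to\ns Z$ the diagonal.
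Thus $\ns Z$ is a filtered colimit of powers of $Z$ along projections, and $\ns\Fun(J,Z)\cong\Fun(J,\ns Z)$ for a finite simplicial set $J$.
If $\X$ is a base, so is $\ns\X$.
Its universes are given by families of universes of $\X$, because being a universe is a finite condition on the universal map.

For a small category $D$, choose inaccessibles $\kappa_0<\kappa_1<\cdots$ above its size.
Let $\X(D)$ be the category of presheaves on $D$ that are $\kappa_n$-small for some $n$.
This is a base with standard natural numbers, finite colimits and a subobject classifier.
When forming $\ns\Spc$ we cut off $\Spc$ in the same way.
The functor $\ns\X(D)\to\ns\Spc$ induced by global sections is a right adjoint, so it preserves limits.

Fix a quasicategory $K$, and let $\Lambda$ be the poset of its finite simplicial subsets.
In Lemmas~\ref{lem:germ} and~\ref{lem:pro}, we take the ultrapower of a sufficiently large set-theoretic universe, and we choose it \textbf{saturated}: any family of at most $|\Lambda|+\aleph_0$ internal sets with the finite intersection property has a common element.
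Such ultrapowers exist by~\cite[Theorems 6.1.4 and 6.1.8]{ck}.
Call $g\in\ns\Lambda$ \textbf{unlimited} if it contains every standard $\gamma\in\Lambda$.
Unlimited elements exist by saturation, and they are closed under intersection.
Colimits over them are taken as $g$ \emph{decreases}, and are filtered.

\begin{lem}\label{lem:germ}
\begin{enumerate}
\item If $h$ is unlimited, an internal set containing all unlimited $g\le h$ contains all sufficiently large standard $\gamma$.
\item Restriction from internal diagrams gives an isomorphism
\[\colim_g\,\ns\Fun(g,Z)\cong\Fun(K,\ns Z).\]
\item For $H:\Lambda\op\to Z$ and $A\in\ns Z$, we have
\[\colim_g\Map(A,H_g)\simeq\lim_{\gamma\in\Lambda}\Map(A,cH_\gamma).\]
\end{enumerate}
\end{lem}
\begin{proof}
If (i) failed, the conditions ``$\gamma\le g\le h$ and $g$ is not in the set'', for standard $\gamma$, would be finitely satisfiable, and hence satisfiable.

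For (ii), let $x:K\times\Delta^n\to\ns Z$ be a map.
Its restriction to each $\gamma\times\Delta^n$ is internal.
By saturation, there is an internal map on some $g\times\Delta^n$ that extends all these restrictions.
If two internal maps agree on each standard $\gamma\times\Delta^n$, then by saturation they agree on some unlimited one.

The same argument applies to the nerve of $\Lambda\op$ and to the cone on it, exhausted using the finite posets $\{\beta\mid\beta\le\gamma\}$.
So cones over $cH$ are germs of internal cones over the diagrams $(H_\beta)_{\beta\le g}$.
The limit of such a diagram is $H_g$, which gives (iii).
\end{proof}

\begin{lem}\label{lem:null}
Let $F$ be a pro-object in a category with a terminal object.
Suppose that for each $\beta$, some transition map $F_{\beta'}\to F_\beta$ factors through $1$.
Then $F\simeq1$ as a pro-object.
\end{lem}
\begin{proof}
For any $Z$, the map $\Map(F_\beta,Z)\to\Map(F_{\beta'},Z)$ factors through $\Map(1,Z)$ in the category of spaces under $\Map(1,Z)$.
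Hence $\Map(1,Z)\to\colim_\beta\Map(F_\beta,Z)$ is bijective on components and on all homotopy groups.
\end{proof}

\begin{lem}\label{lem:pro}
Let $H:\Lambda\op\to\Spc$ be a diagram such that $cH$ has a limit in $\ns\Spc$.
Then $H$ is constant as a pro-object.
Consequently:
\begin{enumerate}
\item $\pi_0\lim H\to\pi_0H_\gamma$ is injective for some $\gamma$;
\item for each $\gamma$ there is $\beta\ge\gamma$ such that the image of $\pi_0H_\beta$ in $\pi_0H_\gamma$ is that of $\pi_0\lim H$.
\end{enumerate}
\end{lem}
\begin{proof}
We suppress $c$, and write $t$ for transition maps.
Let $L$ be the limit in $\ns\Spc$.
By Lemma~\ref{lem:germ}(iii), its cone comes from a map $L\to H_h$ with $h$ unlimited, so we have maps $p_g:L\to H_g$ for all $g\le h$.
For unlimited $g\le h$, the cone with vertex $H_g$ induces $\rho_g:H_g\to L$, and $\rho_gp_g\simeq1$ by the universal property.
By Lemma~\ref{lem:germ}(i), there are a standard $\alpha$ and a map $\rho:H_\alpha\to L$ with $\rho p_\alpha\simeq1$.

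For unlimited $g\le h$, the map $t:H_g\to H_\alpha$ is $p_\alpha\rho_g$, so $p_\alpha\rho t\simeq t$.
By Lemma~\ref{lem:germ}(i) again, this equation holds for $t:H_\gamma\to H_\alpha$ with some standard $\gamma$.
So the following statement is true in $\ns\Spc$, as witnessed by $(L,p_\gamma,\rho)$:
\begin{quote}
there are $L_0$, $q:L_0\to H_\gamma$ and $\rho_0:H_\alpha\to L_0$ with $\rho_0tq\simeq1$ and $tq\rho_0t\simeq t$.
\end{quote}
By transfer, we can choose $(L_0,q,\rho_0)$ standard.
Then $\rho_0p_\alpha:L\to L_0$ is an equivalence with inverse $\rho tq$, since
\[\rho tq\rho_0p_\alpha\simeq\rho(tq\rho_0t)p_\gamma\simeq\rho p_\alpha\simeq1
\qquad\text{and}\qquad
\rho_0(p_\alpha\rho t)q\simeq\rho_0tq\simeq1 .\]

Use $\rho_0$ to regard $(H_\beta)_{\beta\ge\alpha}$ as a diagram in $\Spc/L_0$.
We have shown that its limit in $\ns\Spc/L_0$ is terminal.
Thus for standard $\beta\ge\alpha$ and unlimited $g$, the map $H_g\to H_\beta$ factors through the terminal object of the slice.
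By transfer, so does some standard transition map into $H_\beta$.
Lemma~\ref{lem:null} now gives $H\simeq L_0$ as pro-objects.
In particular $\lim H\simeq L_0$, and (i) and (ii) follow by applying $\pi_0$.
\end{proof}

For $\gamma\in\Lambda$, let $K_\gamma$ be the idempotent completion of the category generated by $\gamma$.
Then $K^\natural=\colim_\gamma K_\gamma$.
For $\alpha\in\Lambda$, let $C^\alpha\to K^\natural$ be the left fibration generated by $\alpha$.
It is the category of elements of the left Kan extension of the constant point along $\alpha\to K^\natural$.
If $\alpha$ is a single vertex $k$, it is the coslice $k/K^\natural$.

\begin{defn}
The category $K$ is \textbf{tame} if each projection $C^\alpha\to K^\natural$ factors through some $K_\beta$.
\end{defn}

\begin{thm}\label{thm:tame}
For a small \io-category $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is tame.
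\item For every ultrapower $\E$ of a base with standard natural numbers, $\E^K$ inherits the structure of $\E$.
\item For every such $\E$ and every universe $S$ of $\E$, the $S$-small maps of $\E^K$ have a classifier.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii).
We first show that the natural maps $K_\alpha\to C^\alpha$ form an equivalence of ind-objects.
All mapping spaces in this paragraph are taken over $K^\natural$.
Both systems have colimit $K^\natural$.
A map from $K_\alpha$ to $K_\beta$, or from $C^\alpha$ to $C^\beta$, is the same as a map from the finite simplicial set $\alpha$.
Hence the spaces
\[\colim_\beta\Map(K_\alpha,K_\beta)\qquad\text{and}\qquad\colim_\beta\Map(C^\alpha,C^\beta)\]
are contractible.
So both ind-objects have contractible spaces of endomorphisms, and it suffices to find a map $C^\bullet\to K_\bullet$.
This is a point of $\lim_\alpha M_\alpha$, where $M_\alpha=\colim_\beta\Map(C^\alpha,K_\beta)$.
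Tameness gives a map $C^\alpha\to K_\delta$.
After enlarging $\delta$, its composite with $K_\delta\to C^\delta$ is the transition map.
Then $M_\delta\to M_\alpha$ factors through the contractible space $\colim_\beta\Map(K_\delta,K_\beta)$.
By Lemma~\ref{lem:null}, $\lim M_\alpha$ is contractible.

Now let $\E=\ns\X$, where $\X$ has standard natural numbers.
We obtain
\[\Fun(K,\E)\simeq\lim_\alpha\Fun(\alpha,\E)\simeq\lim_\alpha\ns(\X^{K_\alpha})\simeq\lim_\alpha\ns(\X^{C^\alpha}).\]
Since the left fibration $C^\alpha\to K^\natural$ factors through some $K_\beta$, each coslice of $C^\alpha$ is a retract of a coslice of $K_\beta$.
It is therefore dominated by a countable category.
By Theorem~\ref{thm:coslice}, $\X^{C^\alpha}$ inherits the structure of $\X$.

The transition functors $C^\alpha\to C^\beta$ are left fibrations, so they induce equivalences on coslices.
By the formulas in the proof of Theorem~\ref{thm:coslice}, restriction along them preserves dependent products and classifiers, as well as finite limits and $\N$.
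All this structure therefore passes to the ultrapowers and to their limit.
A map in $\Fun(K,\E)$ is $S$-small exactly when its image in each $\ns(\X^{C^\alpha})$ is, since that image is determined by the restriction to a finite $\beta$.
Hence the structure restricts to bounded diagrams, and (ii) holds.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i).
Let $D$ be the disjoint union of $K$ and all the $K_\beta$, let $\X=\X(D)$, and let $\E=\ns\X$ be saturated.
Let $S$ be the universe of $\kappa_0$-small maps, $\X_0\subseteq\X$ the category of $S$-small objects, and $V\in\E^K$ a classifier for $S$.
Fix a nonempty $\alpha$, and write $C=C^\alpha$.
Let $T_\gamma:K_\gamma\to\Spc$ be the left Kan extension of the point along $\alpha\cap\gamma\to K_\gamma$, and let $C_\gamma$ be its category of elements.
Then $C=\colim C_\gamma$.
Put $H_\gamma=\Fun(C_\gamma,\X_0)^\simeq$, so that $\lim H=\Fun(C,\X_0)^\simeq$.

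We claim that $cH$ has a limit in $\ns\Spc$.
Write $\Fam(Y)$ for the space of $S$-small maps into a diagram $Y$.
A subscript $g$ indicates that we work with internal diagrams on $g$, and otherwise we work in $\E^K$.
By Lemma~\ref{lem:germ}(ii), $V$ extends to an internal diagram on some unlimited element, and we let $g$ and $g'$ range over the unlimited elements below it.
For $A\in\ns\Spc$ we have, naturally in $A$,
\begin{align*}
\Map_{\Fun(\alpha,\E)}(A,V)
&\simeq\colim_g\Map_g(A\times T_g,V)
\simeq\colim_{g'\le g}\Map_{g'}(A\times T_g,V)\\
&\simeq\colim_g\Map(A\times T_g,V)
\simeq\colim_g\Fam(A\times T_g)\\
&\simeq\colim_{g'\le g}\Fam_{g'}(A\times T_g)
\simeq\colim_g\Fam_g(A\times T_g)\\
&\simeq\colim_g\Map(A,H_g)
\simeq\lim_\gamma\Map(A,cH_\gamma).
\end{align*}
The first step is the internal adjunction defining $T_g$.
The second and sixth use that the pairs with $g'=g$ are cofinal.
The third, fifth and last use Lemma~\ref{lem:germ}.
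The fourth is the universal property of $V$, and the seventh is descent in $\X$.
The left side is represented by the global sections of the finite limit $\lim_\alpha V$, which proves the claim.

Choose $\gamma$ and then $\beta$ as in Lemma~\ref{lem:pro}(i) and (ii).
By the choice of $\gamma$, two $\kappa_0$-small diagrams $C\to\PSh(K)$ that become equivalent on $C_\gamma$ are equivalent.
The same follows for diagrams of spaces.

This implies that every $z\in C$ is a retract of an object coming from $C_\gamma$.
To see this, let $j$ be the inclusion of the full subcategory on those objects.
The cofiber of the counit $j_!j^*C(z,-)\to C(z,-)$ is terminal on $C_\gamma$, so it is terminal.
Thus the identity of $z$ is in the image of the counit, as required.

Finally, consider the composite $C_\beta\to K_\beta\to\PSh(K_\beta)$, whose codomain gives one of the factors of $\X_0$.
By the choice of $\beta$, its restriction to $C_\gamma$ extends to a functor $F:C\to\PSh(K_\beta)$.
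By the previous paragraph, the values of $F$ are retracts of representables, so $F$ lands in $K_\beta$.
The composite $C\to K_\beta\to K^\natural\subseteq\PSh(K)$ agrees with the projection on $C_\gamma$, and so is equivalent to it.
Hence $K$ is tame.
\end{proof}

\section{Finitely dominated mapping spaces}\label{sec:proper}

When the mapping spaces of $K$ are finitely dominated, we can decide the question for all bases, and exponentials alone detect the answer.
The last step of the proof adapts the argument of To\"en and Vaqui\'e~\cite{tv} that a smooth and proper dg-category is of finite type.

\begin{thm}\label{thm:proper}
Let $K$ be a small \io-category with finitely dominated mapping spaces.
The following are equivalent.
\begin{enumerate}
\item Every coslice of $K$ is finitely dominated.
\item For every base $\E$, the category $\E^K$ inherits the structure of $\E$.
\item $K$ is tame.
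\item For every ultrapower $\E$ of a base of the form $\X(D)$, the category $\E^K$ is cartesian closed.
\end{enumerate}
\end{thm}
\begin{proof}
Theorems~\ref{thm:coslice} and~\ref{thm:tame} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv).
Assume (iv).
Let $\pi:L=k/K\to K$ be the projection from a coslice, and put $r=K(k,-)$.
We now take $\Lambda$ to be the poset of finite simplicial subsets of $L$, and $\E=\ns\X(L)$ saturated.

\emph{Step 1: exponentials are limits.}
Each $r(j)$ is finitely dominated, and $c$ preserves finite colimits and retracts.
So for $Z\in\E^K$, the left Kan extension $\pi_!\pi^*Z$ exists and is $cr\times Z$.
In particular, $A\mapsto cr\times A$ is left adjoint to evaluation at $k$.
For diagrams $X,Y:K\to\X(L)$ with $\kappa_0$-small values, it follows that
\[\Map\bigl(A,(cY)^{cX}(k)\bigr)\simeq\Map_{\E^L}(A\times\pi^*cX,\pi^*cY)\simeq\lim_\gamma\Map\bigl(A,c\Hom_\gamma(\pi^*X,\pi^*Y)\bigr).\]
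Thus the diagram $\gamma\mapsto c\Hom_\gamma(\pi^*X,\pi^*Y)$ has a limit in $\E$.

\emph{Step 2: the Yoneda embedding $y$ is a compact object of $\Fun(L,\PSh(L))$.}
Put $X=\pi_!y:K\to\PSh(L)$, which comes with a map to $r$.
Each $X(j)$ is a colimit of representables over the space $K(k,j)$, so it is compact.
Let $Y\to X$ be the coproduct of a set of representatives for the compact objects of $\Fun(K,\PSh(L))$ over $X$.
Let $H_\gamma$ be the space of sections of $Y\to X$ after restriction along $q:\gamma\to L\to K$.

A point of $H_\gamma$ is a lift of $q_!q^*X\to X$ to $Y$.
Since $\gamma$ is finite and $X$ has compact values, $q_!q^*X$ is compact, so $H_\gamma$ is nonempty.
Also, $H_\gamma$ is the space of global sections of the fiber of $\Hom_\gamma(\pi^*X,\pi^*Y)\to\Hom_\gamma(\pi^*X,\pi^*X)$ over the identity.
By Step 1, $cH$ has a limit in $\ns\Spc$.
By Lemma~\ref{lem:pro}(ii), $\lim H$ is nonempty.

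A point of $\lim H$ is a lift of $\pi_!\pi^*X=r\times X\to X$ to $Y$.
Composing it with the graph $X\to r\times X$ gives a section of $Y\to X$.
Now $X$ is connected, since its colimit over $K\times L\op$ is the classifying space of $L$, which has an initial object.
So the section lands in one summand of $Y$, and $X$ is compact.
Under the equivalence $\Fun(L,\PSh(L))\simeq\Fun(K,\PSh(L))/r$, the object $y$ corresponds to $X\to r$.
Hence $y$ is compact.

\emph{Step 3: $L$ is finitely dominated.}
We use that the functor sending a category to its compact presheaves preserves filtered colimits~\cite[\S7.3.5]{ha}.
Thus for any small $J$, the compact objects of $\Fun(J,\PSh(L))$ form the filtered colimit of those of the categories $\Fun(J,\PSh(L_\gamma))$.
By Step 2, we have $y\simeq i_!F$ for some compact $F:L\to\PSh(L_\gamma)$, where $i:L_\gamma\to L^\natural$.
Each $y(l)$ is then a colimit of representables coming from $L_\gamma$.
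So every object of $L$ is a retract of one of the vertices $l_1,\dots,l_m$ of $\gamma$.

Write $l_a:k\to j_a$, and let $e:J=\coprod_aK(k,j_a)\to L$ be given by the inclusions of the fibers of $\pi$.
For $l:k\to j$, the diagram $L(l,-)\circ e$ has total space $\coprod_aK(j,j_a)$, so it is a compact object of $\Fun(J,\Spc)$.
Therefore restriction along $e$ sends the generators $L(l,-)\times y(d)$ of $\Fun(L,\PSh(L_\gamma))$ to compact objects.
Hence $Fe$ is compact.

Since $J$ is finitely dominated, we can enlarge $\gamma$ so that $e$ lifts to $e':J\to L_\gamma$.
For the same reason, $ye'$ is compact in $\Fun(J,\PSh(L_\gamma))$.
The compact objects $Fe$ and $ye'$ have the same image in $\Fun(J,\PSh(L))$, so they are equivalent after a further enlargement of $\gamma$.
Then each $F(l_a)$ is representable, and every value of $F$ is a retract of one of these.
So $F$ is a functor $L\to L_\gamma$, and $iF$ is the inclusion $L\to L^\natural$.
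This exhibits $L^\natural$ as a retract of $L_\gamma$.
\end{proof}

\section{Type-theoretic fibration categories}\label{sec:ttfc}

We now pass to the strict structures used in~\cite{inverse,ei}.
The following is a known consequence of~\cite{alltoposes}.
The use of the Yoneda embedding is due to Cherradi~\cite{yoneda}, and stronger statements are proved in~\cite{maruyama,petrowitsch}.
We include the short argument for the form that we need.

\begin{lem}\label{lem:strict}
Let $\D$ be a base with universes $S_0<S_1<\cdots$.
Then $\D$ is presented by a type-theoretic fibration category with function extensionality and univalent universe objects $p_0,p_1,\dots$ presenting the $S_n$.
Each $p_n$, and its codomain, is small for $p_{n+1}$.
\end{lem}
\begin{proof}
By~\cite[Theorems 5.22, 6.3 and 11.1]{alltoposes}, $\PSh(\D)$ is presented by a model category whose objects are all cofibrant, and whose fibrant objects form a type-theoretic fibration category with function extensionality.
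Moreover, for every sufficiently large inaccessible $\kappa$ there is a univalent fibration over a fibrant object $V_\kappa$, whose pullbacks are the relatively $\kappa$-presentable fibrations.
These are closed under the unit type, dependent sums and products, and identity types.

Let $\C$ be the full subcategory of fibrant objects that present representable presheaves.
The Yoneda embedding preserves finite limits and dependent products.
So $\C$ is closed under pullbacks of fibrations, dependent products and factorizations.
It is thus a type-theoretic fibration category presenting $\D$.

Construct $p_n$ recursively.
Choose $\kappa_n$ so large that the universal map of $S_n$ is presented by a relatively $\kappa_n$-presentable fibration, and that the earlier $p_m$ and their codomains are relatively $\kappa_n$-presentable.
By univalence on both sides, the classifying map $U_{S_n}\to V_{\kappa_n}$ is a monomorphism in $\PSh(\D)$.
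Present it by a fibration, and let $p_n$ be the pullback of the universal fibration along it.
Then $p_n$ lies in $\C$ and is univalent.

A map that lifts through a fibration up to homotopy also lifts strictly.
So a fibration of $\C$ is a pullback of $p_n$ if and only if it is relatively $\kappa_n$-presentable and presents a map in $S_n$.
Both conditions are closed under the four type formers, and the last assertion follows as well.
\end{proof}

\begin{cor}\label{cor:tt}
Let $\E$ be a base with universes $S_0<S_1<\cdots$.
Let $\D$ be the category of diagrams on any of the following:
\begin{enumerate}
\item a finite \io-category;
\item an \io-category with finitely dominated coslices;
\item a locally finite presentation whose maps $B(w)$ lie in $S_0$;
\item an internal category whose source map lies in $S_0$, provided $\N$ is standard.
\end{enumerate}
Then $\D$ is presented by a model of type theory with a unit type, dependent sums, dependent products with function extensionality, identity types, and one univalent universe for each $S_n$.
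The $n$th universe presents the levelwise $S_n$-small maps.\qed
\end{cor}

If every map of $\E$ lies in some $S_n$, then the same holds in $\D$.
In that case the model can be chosen with a strictly cumulative hierarchy containing every type, by~\cite[Theorem 5.30]{petrowitsch}.

\section{Examples}\label{sec:examples}

\subsection{Inverse categories}

An internal inverse category $\I$ in the sense of~\cite{ei} has a well-founded set of objects $x$, objects $\I(x)$ of the base, and spans $\I(x,y)$ for $y\prec x$.
Assume these are small for a common universe.
Let $P$ be the poset of finite nonempty chains $x_0\succ\dots\succ x_n$, with an arrow from each chain to each of its subchains.
Let $W$ consist of the arrows that retain $x_0$, and put
\[B(x_0,\dots,x_n)=\I(x_0,x_1)\times_{\I(x_1)}\dots\times_{\I(x_{n-1})}\I(x_{n-1},x_n),\]
with $B(x_0)=\I(x_0)$.
The cartesian objects are the homotopy coherent $\I$-diagrams.
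The presentation is locally finite if each $x$ has finitely many predecessors, and (B) applies when the base is a Grothendieck $\infty$-topos.
These correspond to the two situations in which the limit hypothesis of~\cite{ei} is shown there to be automatic.

\subsection{Endomorphisms and graphs}

The monoid $\mathbb N$, as a category with one object, is finite and is not EI.
By Corollary~\ref{cor:main}, objects with an endomorphism form a base over any base.
The coslice of $\mathbb N$ is the poset $(\mathbb N,\le)$, which is not finitely dominated.
So the hypothesis on mapping spaces in Theorem~\ref{thm:proper} cannot be omitted.

Similarly we may take several commuting endomorphisms, or the finite category whose diagrams are reflexive graphs.
For an internal example, let $P$ be a pair of parallel arrows, with $W$ one of them.
Then $B$ is any graph in $\E$, and $\Cart(B)$ consists of families over its vertices with a transport map along each edge.
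Theorem~\ref{thm:main} applies with no well-foundedness condition on the graph.

\subsection{Countable shapes}

Let $K_0$ be obtained by adjoining an initial object to a countably infinite discrete set.

\begin{thm}\label{thm:standard}
For a base $\E$, the following are equivalent.
\begin{enumerate}
\item $\N$ is standard.
\item For every presentation with $P$ countable, $\Cart(B)$ is a base.
\item $\E^{K_0}$ is cartesian closed.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is a special case.
Assume (iii).
For $Y\in\E$, let $\bar Y$ be the diagram with value $\emptyset$ at the initial object and $Y$ elsewhere.
Evaluation at the initial object is right adjoint to the constant diagram functor.
So the value there of $\bar Y^{\bar 1}$ represents $A\mapsto\prod_n\Map(A,Y)$.
That is, the countable power $\prod_nY$ exists.

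Both $\prod_nY$ and $Y^\N$ are terminal coalgebras for the functor $Y\times-$.
Indeed, let $C$ be a coalgebra, with maps $h:C\to Y$ and $t:C\to C$.
A coalgebra map to $\prod_nY$ is a sequence of maps $f_n:C\to Y$ with $f_0\simeq h$ and $f_{n+1}\simeq f_nt$.
A coalgebra map to $Y^\N$ is a map $\N\to Y^C$ satisfying the same recursion.
Both spaces are contractible.
Restriction to the numerals is a coalgebra map $Y^\N\to\prod_nY$, hence an equivalence.
Taking global points gives (i).
\end{proof}

\subsection{An internal category whose diagrams lack exponentials}

To show that a category $L$ is not finitely dominated, we use the following observation.
If it is, then every diagram $X:L\to\Spc$ with finitely dominated values is compact.
This is because $\Map(X,Y)$ is naturally a retract of a finite limit of spaces $\Map(X(a),Y(b))$.

Let $M=\{1,x,z\}$ be the monoid in which $x^2=z$ and $z$ is absorbing.
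Diagrams of spaces on its coslice are $M$-spaces over $M$.
If the coslice were finitely dominated, the $M$-set $\{x,z\}\subseteq M$ would be a compact $M$-space.
Its rational chains would then be a perfect module over
\[\mathbb Q[M]\cong\mathbb Q\times\mathbb Q[\varepsilon]/(\varepsilon^2),\qquad\varepsilon=x-z.\]
But they have the simple module of the second factor as a summand, and this has infinite projective dimension.
By Theorem~\ref{thm:proper}, there is a base $\E$, with finite colimits and a subobject classifier, such that $\Fun(M,\E)$ is not cartesian closed.

The nerve of $M$ defines an internal category in $\E$ whose terms are finite coproducts of $1$.
It is Rezk complete, since $M$ has no nontrivial units.
Its internal diagrams are the diagrams on the category of simplices of $M$ that invert the maps preserving first vertices.
By~\cite[Proposition 7.3.15]{cisinski}, these form the category $\Fun(M,\E)$.
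So Corollary~\ref{cor:main}(ii) fails without a hypothesis on $\N$, even for a complete internal category with three arrows.

\subsection{Equivariant homotopy theory}

Let $G$ be a compact Lie group, and $\OG$ its orbit category.
This has countably many objects up to equivalence, and its mapping spaces $(G/H')^H$ are compact manifolds.
We call $\E^{\OG\op}$ the category of $G$-equivariant objects of $\E$.

\begin{cor}
If $\N$ is standard in $\E$, then the $G$-equivariant objects inherit the structure of $\E$.
They form a cartesian closed category for every base $\E$ if and only if $G$ is trivial.
\end{cor}
\begin{proof}
The first statement follows from Theorem~\ref{thm:coslice}.
For the second, the orbit $G/G$ is initial in $\OG\op$, so $\OG\op$ is one of its own coslices.
By Theorem~\ref{thm:proper}, it suffices to show that it is not finitely dominated when $G$ is nontrivial.

Suppose it is, and let $X$ be the diagram with value $1$ at $G/e$ and $\emptyset$ at the other orbits.
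Then $X$ is compact, by the observation in the previous subsection.
Maps from $X$ to a constant diagram $Y$ form the space $\Map(BG,Y)$, so $BG$ is finitely dominated.
Choose a subgroup $C_p\le G$ of prime order.
The Serre spectral sequence of $G/C_p\to BC_p\to BG$ shows that $H^*(BC_p;\mathbb F_p)$ vanishes in high degrees, which is false.
\end{proof}

This is consistent with~\cite{ei}, where the orbit category is \emph{internal}, so that $BG$ is itself an object of the base.
Over spaces the internal and external diagrams agree, but over a general base the two notions have to be distinguished.

\end{document}
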